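\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\re{r_{\mathrm{edge}}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}\ }{\hfill$\blacksquare$\par\smallskip}

\title{Superlinear Ramsey numbers for edge-ordered forests and other sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ramsey number of an edge-ordered graph $H$ is the least number of vertices in an edge-ordered graph all of whose red/blue edge-colorings contain a monochromatic copy of $H$.
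For unordered graphs, bounded degeneracy forces a linear Ramsey number; this is the Burr--Erd\H os conjecture, proved by Lee.
For edge-ordered graphs of bounded degeneracy, Fox and Li obtained a polynomial bound, leaving open whether a linear one holds.
We show that it does not, and that even the exponent must grow with the degeneracy: there are $d$-degenerate edge-ordered graphs on $n$ vertices with Ramsey number $n^{\Omega(\log d)}$.
We also prove that the largest Ramsey number of an $n$-vertex edge-ordered star forest is $n^{3/2}$, up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramsey numbers of sparse edge-ordered graphs}
A graph whose edges are totally ordered is called an \emph{edge-ordered graph}.
A \emph{copy} of an edge-ordered graph $H$ in an edge-ordered graph $G$ is a subgraph of $G$ that is isomorphic to $H$ by an isomorphism respecting the order of the edges.
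We say that $G$ is \emph{Ramsey for $H$} if every red/blue coloring of $E(G)$ contains a monochromatic copy of $H$.
The \emph{edge-ordered Ramsey number} $\re(H)$ is the least number of vertices in such a graph $G$.
Note that the ordering of $G$ may be tailored to $H$. A lower bound on $\re(H)$ therefore requires a suitable coloring of \emph{every} edge-ordering of a complete graph.

These numbers were introduced by Balko and Vizer~\cite{bv}, who showed that they are finite.
Fox and Li~\cite{fl} then proved that $\re(H)\leq 2^{100n^2\log^2 n}$ for every $H$ on $n$ vertices.
Recently, Balko and Gli\v si\'c~\cite{bg} obtained upper bounds for edge-ordered hypergraphs.
We refer to the survey~\cite{survey} for further background.

In the unordered setting, sparse graphs have very small Ramsey numbers.
Recall that a graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbors.
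In 1975, Burr and Erd\H os~\cite{be} conjectured that for fixed $d$, the Ramsey number of a $d$-degenerate graph is linear in its number of vertices.
Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{crst} proved this for graphs of bounded maximum degree, and Lee~\cite{lee} proved the full conjecture.

Fox and Li~\cite{fl} studied the analogous problem for edge-ordered graphs.
They showed that every $d$-degenerate edge-ordered graph $H$ on $n$ vertices satisfies
\begin{align}\label{eq:fl}
\re(H)\leq n^{600d^3\log (d+1)}.
\end{align}
This left open whether a linear bound holds. To our knowledge, no superlinear lower bound was known for any fixed $d$.
Our first result shows that linearity already fails for \emph{star forests}, that is, vertex-disjoint unions of stars. It also determines the correct exponent for this class.

\begin{theorem}\label{thm:stars}
There exist $c,C>0$ such that the following holds for all sufficiently large $n$.
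There is an $n$-vertex edge-ordered star forest $S$ with
$$\re(S)\geq \frac{c\,n^{3/2}}{\log ^2 n}.$$
Moreover, every $n$-vertex edge-ordered star forest $S'$ satisfies $\re(S')\leq Cn^{3/2}\log n$.
\end{theorem}

\subsection{The general problem}
Let $r(n,d)$ be the maximum of $\re(H)$ over all $d$-degenerate edge-ordered graphs $H$ on $n$ vertices.
After Theorem~\ref{thm:stars}, one might still hope for a weak form of Lee's theorem in which the degeneracy only affects the constant factor.

\begin{question}\label{ques:main}
Is there an absolute constant $C$ such that $r(n,d)=O_d(n^C)$ for every $d\in\mathbb N$?
\end{question}

Our main result gives a negative answer.

\begin{theorem}\label{thm:main}
Let $T\in\mathbb N$ and $\eta>0$, and set $d:=3(T+5)2^T$.
For all sufficiently large $n$ there is a $d$-degenerate edge-ordered graph $H$ on $n$ vertices with
$$\re(H)\geq n^{T/2-\eta}.$$
Moreover, every component of $H$ has at most $(\log n)^{d+2}$ vertices.
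\end{theorem}

Given any $d\geq 2^9$, we may apply Theorem~\ref{thm:main} with $T:=\lfloor \log d-\log\log d\rfloor-2$ and $\eta:=1/2$. Thus, for all sufficiently large $n$,
\begin{align}\label{eq:lower}
r(n,d)\geq n^{\frac12(\log d-\log\log d)-2}.
\end{align}

The host graphs used by Fox and Li~\cite{fl} come from random edge-orderings of complete graphs.
For such hosts our construction gives a much stronger bound.

\begin{theorem}\label{thm:random}
The graph $H$ in Theorem~\ref{thm:main} can be chosen so that the following also holds.
If $N\leq n^{T(d-1)/2-\eta}$, then the probability that a uniformly random edge-ordering of $K_N$ is Ramsey for $H$ tends to $0$ as $n\to\infty$.
\end{theorem}

In particular, a typical edge-ordering cannot be used to reduce the exponent in \eqref{eq:fl} to $o(d\log d)$.

Our approach resembles an idea from the work of Araujo, Piga, Treglown, and Xiang~\cite{aptx} on perfect tilings in edge-ordered graphs.
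They showed that an edge-ordered graph $F$ may be unavoidable even though a perfect $F$-tiling is avoidable.
Their obstructions are canonical orderings with a planted defect. Some tile has to cover the defect, and whether it can do so is decided by the edges between one special vertex and a homogeneous set.
A similar pattern appears here for colorings.
Our graph $H$ is an $F$-tiling in which the tiles are interleaved in the edge order, and our coloring is a lexicographic coloring with randomly planted defects.
The interleaving forces some tile to meet a defect, and the contradiction again appears in the star of one special vertex.
The results of~\cite{aptx} themselves are not needed.

Two other ingredients have clear precedents.
Lexicographic products of colorings are classical (see, e.g.,~\cite{abbott}). Iterated products underlie the superpolynomial lower bounds for \emph{vertex}-ordered matchings due to Conlon, Fox, Lee, and Sudakov~\cite{cfls} and Balko, Cibulka, Kr\'al, and Kyn\v cl~\cite{bckk}, although in that setting there is only one host ordering to consider.
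In the proof of Theorem~\ref{thm:stars} we mark random intervals at every dyadic scale, as Fox~\cite{fox} did with rectangles when constructing dense matrices without large interval minors.

In Section~\ref{sec:tilings} we construct the interleaved tilings and prove our main coloring lemma.
Theorems~\ref{thm:main} and~\ref{thm:random} are deduced from it in Section~\ref{sec:deduce}.
Section~\ref{sec:stars}, which can be read independently, contains the proof of Theorem~\ref{thm:stars}.
We close with some open problems in Section~\ref{sec:conc}.

\subsection*{Notation}
We write $|G|$ for the number of vertices of $G$ and set $[k]:=\{1,\dots,k\}$.
We use $\log$ for the binary logarithm and $\ln$ for the natural one.
An \emph{interval} of an edge-ordered graph is a (possibly empty) set of consecutive edges. It \emph{contains} a copy of $H$ if it includes all edges of that copy.
For sets of edges $I$ and $J$, we write $I<J$ if every edge of $I$ precedes every edge of $J$.
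A \emph{word} over $[b]$ is a finite sequence $\omega$ of elements of $[b]$. We denote its length by $|\omega|$, and write $\omega k$ for the word obtained by appending $k\in[b]$ to $\omega$. Every word counts as a prefix of itself.

We use two standard Chernoff bounds. If $X$ is a sum of independent random variables taking values in $[0,B]$, and $\mu:=\mathbb E X$, then
\begin{align}\label{eq:chernoff}
\mathbb P(X\leq \mu/2)\leq e^{-\mu/(8B)}\qquad\text{and}\qquad \mathbb P(X\geq z)\leq 2^{-z/B}\ \text{ for all } z\geq 6\mu.
\end{align}

\section{Interleaved tilings}\label{sec:tilings}

\subsection{The construction}
Throughout this section we fix $T\in\mathbb N$ and set
\begin{align}\label{eq:constants}
q:=2^T,\qquad a:=3(T+5),\qquad\text{and}\qquad d:=aq.
\end{align}
We also fix an integer $b\geq 2$ and a positive multiple $t$ of $q$.
In our application $t$ will be logarithmic in $n$, whilst $b$ will be almost linear.

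\begin{definition}[The tile]\label{def:tile}\rm
Consider the rooted tree in which every non-leaf has exactly $t$ children and every leaf is at distance $d$ from the root.
Let $F$ be the graph obtained by joining each vertex to all of its ancestors, and put $f:=|F|$.
For a non-root vertex $y$, the \emph{star of $y$} is the set $S(y)$ of edges between $y$ and its ancestors.
These stars partition $E(F)$.
List the non-root vertices as $y_1,\dots,y_{f-1}$, and fix an edge-ordering of $F$ with $S(y_1)<\dots<S(y_{f-1})$.
\end{definition}

Observe that $F$ is $d$-degenerate, that $f\leq t^{d+1}$, and that every root-to-leaf path of the tree spans a $K_{d+1}$ in $F$.
We will use the following pigeonhole property of $F$.

\begin{fact}\label{fact:tile}
Suppose $V(F)$ is colored with at most $q$ colors.
Then there are a vertex $u$, a set $Y$ of at least $t/q$ children of $u$, and a set $A$ of $a$ common ancestors of these children, such that $A\cup Y$ is monochromatic.
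\end{fact}

\begin{proof}
Walk from the root to a leaf, always moving to a child whose color is most frequent among the children of the current vertex.
The walk visits $aq+1$ vertices, so some $a+1$ of them have the same color.
Let $y$ be the last of these, let $A$ consist of the other $a$, and let $u$ be the parent of $y$.
Take $Y$ to be the set of children of $u$ with the same color as $y$.
\end{proof}

\begin{definition}[Interleaved tilings]\label{def:H}\rm
Set $m:=btf$ and $H_0:=F$.
Given $H_{j-1}$, let $H_j$ be the vertex-disjoint union of $m$ copies $F_1,\dots,F_m$ of $F$ and $f-2$ copies $H^{(1)},\dots,H^{(f-2)}$ of $H_{j-1}$.
Each of these copies keeps its own edge-ordering, and the orderings are merged as follows.
Write $S_i(y)$ for the star of $y$ in $F_i$, and call $R(y):=S_1(y)\cup\dots\cup S_m(y)$ the \emph{round} of $y$. We require that
\begin{itemize}
\item $S_1(y)<S_2(y)<\dots<S_m(y)$ for every non-root vertex $y$ of $F$;
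\item $R(y_1)<E(H^{(1)})<R(y_2)<E(H^{(2)})<\dots<E(H^{(f-2)})<R(y_{f-1})$.
\end{itemize}
\end{definition}

Every component of $H_j$ is a copy of $F$, so $H_j$ is $d$-degenerate.
Since $|H_j|=mf+(f-2)|H_{j-1}|$, induction on $j$ gives $|H_j|\leq f^j(f+mf)$. In particular,
\begin{align}\label{eq:size}
|H_T|\leq 2btf^{T+2}.
\end{align}
This bound is linear in $b$. In contrast, the next lemma allows the host to be cut into $b^T$ pieces.

\begin{lemma}[Coloring Lemma]\label{lem:coloring}
Let $G$ be an edge-ordered graph on $N$ vertices, where
\begin{align}\label{eq:condition}
b^{T+1}N^a<2^{t/q}.
\end{align}
Suppose $E(G)$ can be partitioned into $b^T$ intervals, none of which contains a copy of $F$.
Then $G$ is not Ramsey for $H_T$.
\end{lemma}

The idea of the proof is as follows.
We arrange the intervals as the leaves of a $b$-ary tree, and at each node we split $V(G)$ randomly into four classes.
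Suppose a monochromatic copy of $H_j$ lies in one node, but no child of that node contains a monochromatic copy of $H_{j-1}$.
Then different rounds lie in different children. As $m$ is much larger than $b$, many tiles have each of their stars inside a single child.
In each such tile, Fact~\ref{fact:tile} provides a set $A$ that must miss one of the four classes in many different children.
The random splittings will not allow this to happen for so many tiles at once.

\subsection{The coloring}\label{subsec:coloring}
Let $G$ be as in Lemma~\ref{lem:coloring}.
Index the given intervals as $I_\omega$, where $\omega$ ranges over the words of length $T$ over $[b]$, so that the order of the intervals agrees with the lexicographic order of the words.
For a shorter word $\omega$, let $I_\omega$ be the union of those intervals whose index has $\omega$ as a prefix.
Thus, $I_\omega$ is an interval, and it is partitioned into the intervals $I_{\omega1}<\dots<I_{\omega b}$.
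The empty word corresponds to $E(G)$.

For each word $\omega$ with $1\leq|\omega|\leq T$ we will choose a map $s_\omega\colon V(G)\to[4]$.
A set $A\subseteq V(G)$ is \emph{deficient for $\omega$} if $s_\omega(A)\neq[4]$.

\begin{lemma}\label{lem:maps}
The maps $s_\omega$ can be chosen so that the following holds for every word $\omega$ with $|\omega|<T$ and every $K\subseteq[b]$ of size $t$.
There are no $t$ pairwise disjoint $a$-subsets of $V(G)$, each of which is deficient for at least $t/q$ of the words $\omega k$ with $k\in K$.
\end{lemma}

\begin{proof}
Choose all the values $s_\omega(x)$ independently and uniformly at random.
Since $(3/4)^3<1/2$, a fixed $a$-set is deficient for a fixed word with probability at most
$$4(3/4)^a\leq 4\cdot 2^{-(T+5)}=\frac1{8q}.$$
Hence, it is deficient for at least $t/q$ out of $t$ given words with probability at most
$$\binom{t}{t/q}\Big(\frac1{8q}\Big)^{t/q}\leq\Big(\frac e8\Big)^{t/q}\leq 2^{-t/q}.$$
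For pairwise disjoint sets these events are independent.
There are at most $b^T$ choices for $\omega$, at most $b^t$ choices for $K$, and at most $N^{at}$ choices for the $t$ sets.
So by \eqref{eq:condition}, the conclusion fails with probability at most
$$b^{T+t}N^{at}2^{-t^2/q}\leq\big(b^{T+1}N^a2^{-t/q}\big)^t<1.\eqno\qedhere$$
\end{proof}

Fix maps as in Lemma~\ref{lem:maps}.
The \emph{base coloring} is the coloring of the complete graph on $[4]$ in which $12$, $23$, $34$ are red and $13$, $14$, $24$ are blue.
Both color classes are spanning paths. Therefore,
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} each color class is bipartite;
\item\label{B2} every element of $[4]$ is incident to both a red and a blue edge.
\end{enumerate}

We now color $E(G)$.
Given an edge $xy$, let $\omega$ be the word of length $T$ with $xy\in I_\omega$.
Let $\omega'$ be the shortest non-empty prefix of $\omega$ with $s_{\omega'}(x)\neq s_{\omega'}(y)$, and give $xy$ the base color of the pair $\{s_{\omega'}(x),s_{\omega'}(y)\}$.
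If there is no such prefix, color $xy$ red.

\subsection{Proof of Lemma~\ref{lem:coloring}}
Consider the coloring from Section~\ref{subsec:coloring}.
We prove by induction on $j\in\{0,\dots,T\}$ that no interval $I_\omega$ with $|\omega|=T-j$ contains a monochromatic copy of $H_j$.
The case $j=0$ holds by assumption, and the case $j=T$ is the statement of the lemma.

Let $j\geq1$ and $|\omega|=T-j$, and suppose that $I_\omega$ contains a copy of $H_j$ in which every edge has color $c$.
We identify $H_j$ with this copy and use the notation of Definition~\ref{def:H}.
Our first step is to find many tiles whose stars are distributed among $I_{\omega1},\dots,I_{\omega b}$ in the same way.

\begin{claim}\label{claim:group}
There are a set $P\subseteq[m]$ of size $tf$ and distinct numbers $k(y_1),\dots,k(y_{f-1})\in[b]$ such that $S_i(y)\subseteq I_{\omega k(y)}$ for every $i\in P$ and every non-root vertex $y$ of $F$.
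\end{claim}

\begin{claimproof}
Split $[m]$ into $b$ groups, each consisting of $tf$ consecutive integers.
Given a group $P$ and a non-root vertex $y$, call $\bigcup_{i\in P}S_i(y)$ a \emph{segment} of $P$.
The segments of all the groups are pairwise disjoint intervals of $H_j$.
So for each $k\in[b-1]$, at most one segment has an edge in $I_{\omega1}\cup\dots\cup I_{\omega k}$ and also an edge outside this set.
It follows that all but at most $b-1$ segments lie within a single interval $I_{\omega k}$.
As there are $b$ groups, there is a group $P$ all of whose segments have this property. This defines $k(y)$ for every non-root vertex $y$.

Suppose that $k(y)=k(y')$ for some $y\neq y'$.
By Definition~\ref{def:H}, all edges of some copy of $H_{j-1}$ in $H_j$ lie between the rounds $R(y)$ and $R(y')$.
The interval $I_{\omega k(y)}$ meets both rounds, so it contains this monochromatic copy. This contradicts the induction hypothesis.
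\end{claimproof}

By \ref{B1}, there is a map $\beta\colon[4]\to\{0,1\}$ that takes different values on the ends of every pair of base color $c$.
Define the \emph{type} of a vertex $x\in V(G)$ to be the sequence of values $\beta(s_{\omega'}(x))$, where $\omega'$ runs over the non-empty prefixes of $\omega$.
There are at most $2^{|\omega|}\leq q$ types.

For each $i\in P$, color the vertices of $F_i$ by their types and apply Fact~\ref{fact:tile}.
We obtain a vertex $u_i$ of $F$, a set $Y_i$ of at least $t/q$ children of $u_i$, and a set $A_i\subseteq V(F_i)$ of size $a$ with the following property.
If $y\in Y_i$ and $v$ is the vertex playing the role of $y$ in $F_i$, then every $x\in A_i$ has the same type as $v$ and satisfies $xv\in S_i(y)$.

\begin{claim}\label{claim:deficient}
For every $i\in P$ and $y\in Y_i$, the set $A_i$ is deficient for $\omega k(y)$.
\end{claim}

\begin{claimproof}
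Let $v$ be the vertex playing the role of $y$ in $F_i$.
For every $x\in A_i$, the edge $xv$ has color $c$, and it lies in $I_{\omega k(y)}$ by Claim~\ref{claim:group}.
We first show that
\begin{align}\label{eq:agree}
s_{\omega'}(x)=s_{\omega'}(v)\quad\text{for every $x\in A_i$ and every non-empty prefix $\omega'$ of $\omega$.}
\end{align}
If this fails for some $x$, take the shortest $\omega'$ for which it fails.
By the definition of our coloring, the pair $\{s_{\omega'}(x),s_{\omega'}(v)\}$ has base color $c$.
So $\beta$ takes different values on its ends, which is impossible as $x$ and $v$ have the same type.

Now suppose that $s_{\omega k(y)}(A_i)=[4]$.
By \ref{B2}, there is an $x\in A_i$ such that $s_{\omega k(y)}(x)$ and $s_{\omega k(y)}(v)$ are distinct and form a pair whose base color is not $c$.
By \eqref{eq:agree}, it is this pair that determines the color of $xv$, a contradiction.
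\end{claimproof}

Since $|P|=tf$, there are a vertex $u$ of $F$ and $t$ indices $i\in P$ with $u_i=u$.
Let $K$ be the set of numbers $k(y)$ where $y$ is a child of $u$; by Claim~\ref{claim:group} we have $|K|=t$.
The $t$ corresponding sets $A_i$ lie in different tiles, so they are pairwise disjoint.
By Claim~\ref{claim:deficient}, each of them is deficient for at least $t/q$ of the words $\omega k$ with $k\in K$.
This contradicts Lemma~\ref{lem:maps} and completes the induction.\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}}\label{sec:deduce}

Given $T$ and $\eta$, define $q$, $a$, and $d$ as in \eqref{eq:constants}, and let $n$ be sufficiently large. Set
$$t:=q\big\lceil (T+2+adT)\log n\big\rceil.$$
The corresponding tile $F$ has $f\leq t^{d+1}\leq(\log n)^{d+2}$ vertices. Set
$$b:=\Big\lfloor\frac{n}{2tf^{T+2}}\Big\rfloor=n^{1-o(1)}.$$
By \eqref{eq:size} we have $|H_T|\leq n$.
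Let $H$ be obtained from $H_T$ by adding isolated vertices until there are $n$ vertices.
Then $H$ is $d$-degenerate and its components have at most $f$ vertices.
Note that \eqref{eq:condition} holds for every $N\leq n^{dT}$, because $b^{T+1}N^a\leq n^{T+1+adT}<2^{t/q}$.

Let $G$ be any edge-ordered graph on $N\leq b^{T/2}$ vertices.
It has at most $b^T$ edges, so $E(G)$ can be partitioned into $b^T$ intervals with at most one edge each.
None of them contains a copy of $F$, so Lemma~\ref{lem:coloring} shows that $G$ is not Ramsey for $H$.
Hence $\re(H)>b^{T/2}\geq n^{T/2-\eta}$, which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:random}, let $N\leq n^{T(d-1)/2-\eta}$, so that $N\leq b^{T(d-1)/2}$.
Generate a uniformly random edge-ordering of $K_N$ by giving the edges independent uniform labels from $[0,1]$.
Cutting $[0,1]$ into $b^T$ equal parts partitions $E(K_N)$ into $b^T$ intervals.
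The expected number of copies of $K_{d+1}$ with all edges in the same interval is at most
$$N^{d+1}\,b^{-T\left(\binom{d+1}2-1\right)}\leq b^{-T(d-1)/2}=o(1).$$
Recall that $F$ contains a $K_{d+1}$. So with probability $1-o(1)$ none of the intervals contains a copy of $F$, and then Lemma~\ref{lem:coloring} shows that our ordering of $K_N$ is not Ramsey for $H$.\qed

\begin{remark}\rm
The lower bound is caused entirely by the interleaving.
Indeed, \eqref{eq:fl} gives $\re(F)\leq(\log n)^{O_T(1)}$.
Suppose $\ell$ copies of $F$ are instead ordered one after another. Then $2\ell-1$ disjoint Ramsey graphs for $F$, also ordered one after another, form a Ramsey graph for this tiling.
So the same tiles without interleaving have Ramsey number at most $n(\log n)^{O_T(1)}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:stars}}\label{sec:stars}

We prove the two bounds in separate subsections.
Both depend on how often a vertex sees (almost) no red edges throughout an interval of the host. In each case the critical frequency is roughly $n^{-1/2}$.

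\subsection{The lower bound}
Let $W_k$ be the edge-ordered star forest consisting of $k$ stars with $k$ edges each, where the edges are ordered in $k$ consecutive rounds and each round has one edge from every star.
The order within a round is arbitrary.

\begin{lemma}\label{lem:starlower}
Let $k$ be sufficiently large and set $N:=\lfloor 10^{-4}k^3/(\ln k)^2\rfloor$.
Every edge-ordering of $K_N$ has a red/blue coloring with no red copy of $W_k$ in which each vertex is incident to fewer than $k^2$ blue edges.
\end{lemma}

\begin{proof}
For each vertex $x$, number the edges incident to $x$ from $1$ to $N-1$ in increasing order.
Given integers $i,j\geq0$ with $2^j\leq 4N/k$ and $i2^j<N-1$, the \emph{window} $(x,i,j)$ consists of the edges at $x$ whose numbers lie in $(i2^j,(i+2)2^j]$.
Windows with different triples are regarded as different.
There are at most $3\ln k$ values of $j$. For each of them an edge lies in at most two windows at each of its ends, so every edge lies in at most $12\ln k$ windows.

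Mark each window independently with probability $\eps:=60(\ln k)/k$.
Color an edge blue if it lies in a marked window, and red otherwise.

We first bound the blue degrees.
Fix a vertex $x$, and let $X$ be the sum, over all marked windows, of the number of edges of the window that are incident to $x$.
The blue degree of $x$ is at most $X$.
Each window contributes at most $8N/k$ to $X$, and
$$\mathbb EX\leq 12\eps N\ln k=\frac{720N(\ln k)^2}{k}\leq\frac{k^2}6.$$
So \eqref{eq:chernoff} gives $\mathbb P(X\geq k^2)\leq 2^{-k^3/(8N)}=o(1/N)$.
Thus, with probability $1-o(1)$ all blue degrees are less than $k^2$.

A red copy of $W_k$ gives rise to distinct vertices $x_1,\dots,x_k$ and a partition of $E(K_N)$ into intervals $I_1<\dots<I_k$ such that
\begin{align}\label{eq:rounds}
\text{each of $x_1,\dots,x_k$ is incident to a red edge in each of $I_1,\dots,I_k$.}
\end{align}
There are at most $N^k\cdot N^{2k}\leq k^{9k}$ choices for the vertices and the partition.
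Fix one in which each of the vertices is incident to at least one edge in each of the intervals, as otherwise \eqref{eq:rounds} cannot hold.

Let $x\in\{x_1,\dots,x_k\}$.
The intervals split the edges at $x$ into $k$ non-empty runs of consecutively numbered edges, and at least $k/2$ of these runs have length at most $2N/k$.
Given such a run of length $\ell$, choose $j\geq 0$ with $2^{j-1}<\ell\leq 2^j$.
Then $2^j\leq 4N/k$ and the run lies in some window $(x,i,j)$, to which we assign it.
This window has at most $2^{j+1}$ edges, so at most three runs are assigned to it.
Hence at least $k/6$ windows at $x$ contain a whole run.

If \eqref{eq:rounds} holds then none of these windows is marked, for any of the $k$ vertices.
This has probability at most $(1-\eps)^{k^2/6}\leq k^{-10k}$.
By the union bound, with probability $1-o(1)$ there is no red copy of $W_k$, and the lemma follows.
\end{proof}

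Given a large $n$, set $k:=\lfloor\sqrt{n/3}\rfloor$.
Let $S$ consist of $W_k$, followed by a disjoint star with $k^2$ edges, together with enough isolated vertices to make $|S|=n$.
The coloring from Lemma~\ref{lem:starlower} has no monochromatic copy of $S$.
Every edge-ordered graph on at most $N$ vertices is contained in some edge-ordering of $K_N$. Therefore $\re(S)>N=\Omega(n^{3/2}/\log^2n)$, as required.

\subsection{The upper bound}
Let $n$ be sufficiently large and set
$$M:=6n,\qquad w:=\lceil4\log n\rceil,\qquad h:=8Mw,\qquad\text{and}\qquad N:=6h\lceil\sqrt n\rceil.$$
Then $N=O(n^{3/2}\log n)$ and $M\leq N\leq n^2$.

\begin{lemma}\label{lem:host}
The edges of $K_N$ can be partitioned into sets $I_1,\dots,I_M$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:dense} For every $i\in[M]$ and all disjoint sets $A,B$ of $h$ vertices each, more than $2wh$ edges of $I_i$ join $A$ to $B$.
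\item\label{it:sparse} For every set $U$ of at most $n$ vertices, there are at most $|U|$ pairs $(x,i)$ such that $x\notin U$ and at least $w$ edges of $I_i$ join $x$ to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place each edge into one of the $M$ sets independently and uniformly at random.
In \ref{it:dense} the expected number of edges is $h^2/M=8wh$.
As $N^2\leq 2^w$, it follows from \eqref{eq:chernoff} that \ref{it:dense} fails with probability at most $MN^{2h}e^{-wh}\leq M(2/e)^{wh}=o(1)$.

Suppose \ref{it:sparse} fails for a set $U$ of size $u$; clearly $u\geq1$.
This is witnessed by $u+1$ pairs $(x,i)$, each with $w$ edges of $I_i$ from $x$ to $U$.
These $w(u+1)$ edges are distinct, since every edge lies in only one $I_i$ and the vertices $x$ lie outside $U$.
As $6^w\geq n^{10}$, the probability that \ref{it:sparse} fails is at most
$$\sum_{u=1}^nN^u(NM)^{u+1}\Big(\frac uM\Big)^{w(u+1)}\leq\sum_{u=1}^n\big(N^36^{-w}\big)^{u+1}=o(1).\eqno\qedhere$$
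\end{proof}

Order the edges of $K_N$ so that $I_1<\dots<I_M$, and consider any red/blue coloring.
Let $S'$ be an $n$-vertex edge-ordered star forest. We will find a monochromatic copy of $S'$.

Call a vertex \emph{red-poor for $i$} if it is incident to fewer than $w$ red edges of $I_i$, and define \emph{blue-poor} in the same way.
Suppose some $i$ has at least $2h$ red-poor and at least $2h$ blue-poor vertices.
Then there are disjoint $h$-sets $A$ and $B$ consisting of red-poor and blue-poor vertices respectively. Fewer than $2wh$ edges of $I_i$ join them, contrary to~\ref{it:dense}.
So, swapping the colors if necessary, there is a set $J\subseteq[M]$ of $3n$ indices, each having fewer than $2h$ red-poor vertices.

Call a star of $S'$ \emph{heavy} if it has more than $\sqrt n$ edges, and \emph{light} otherwise; isolated vertices count as light stars.
Let $z\leq\sqrt n$ be the number of heavy stars.
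Map their centers bijectively to a set $Z$ of $z$ vertices that are red-poor for the fewest indices in $J$.
By averaging, at most $z\cdot 3n\cdot 2h/N\leq n$ indices in $J$ have a red-poor vertex in $Z$.
Delete these indices from $J$. Also delete the at most $z^2\leq n$ indices $i$ for which $I_i$ has an edge inside $Z$.
At least $n$ indices remain, so we can assign a remaining index $i(e)$ to each edge $e$ of $S'$ in such a way that $e<e'$ implies $i(e)<i(e')$.
It now suffices to embed $S'$ so that every edge $e$ is mapped to a red edge of $I_{i(e)}$.

We begin with the leaves of the heavy stars.
For an edge $e$ of a heavy star whose center is mapped to $x\in Z$, let $L(e)$ be the set of vertices joined to $x$ by a red edge of $I_{i(e)}$.
By our deletions, $|L(e)|\geq w$ and $L(e)\cap Z=\emptyset$.
If some $\ell$ of these sets had a union $U$ with $|U|<\ell$, then $|U|\leq n$ and the $\ell$ corresponding pairs $(x,i(e))$ would violate~\ref{it:sparse}.
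So by Hall's theorem the sets $L(e)$ have distinct representatives, and we map the leaves to them.

Finally, we embed the light stars one at a time.
Let $U$ be the set of vertices used so far, so $|U|\leq n$.
For the center of the next star, choose a vertex $x\notin U$ such that
\begin{itemize}
\item $x$ is not red-poor for $i(e)$, for any edge $e$ of this star, and
\item for every $i\in[M]$, fewer than $w$ edges of $I_i$ join $x$ to $U$.
\end{itemize}
This is possible because, using \ref{it:sparse}, at most $n+2h\sqrt n+n<N$ vertices are excluded.
For each edge $e$ of the star, some red edge of $I_{i(e)}$ now joins $x$ to a vertex outside $U$.
These vertices are distinct since the sets $I_{i(e)}$ are disjoint, so we may map the leaves to them.
We obtain a red copy of $S'$. Thus $\re(S')\leq N$, which completes the proof of Theorem~\ref{thm:stars}.\qed

\section{Concluding remarks}\label{sec:conc}

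We have shown that the edge-ordered analog of the Burr--Erd\H os conjecture fails for every $d\geq1$, and that the exponent in a polynomial bound for $r(n,d)$ must tend to infinity with $d$.
We have not determined how fast it grows, and the gap between \eqref{eq:fl} and \eqref{eq:lower} is large.

\begin{question}
Is there a $c>0$ such that $r(n,d)\geq n^{cd}$ for every $d\in\mathbb N$ and all sufficiently large $n$?
\end{question}

By Theorem~\ref{thm:random}, a negative answer would require hosts that are not typical edge-orderings.

For $d=1$, Theorem~\ref{thm:stars} gives $r(n,1)\geq n^{3/2-o(1)}$. Our matching upper bound embeds the centers independently of each other, and so does not apply to general forests.

\begin{question}
Is $r(n,1)=n^{3/2+o(1)}$?
\end{question}

The graphs in Theorem~\ref{thm:main} have polylogarithmic maximum degree.
Our argument needs degrees that are at least logarithmic, because the union bound in Lemma~\ref{lem:maps} ranges over all vertices of the host.
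So the edge-ordered analog of the theorem of Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{crst} is not decided by our results.

\begin{question}
Is there a $\Delta\in\mathbb N$ for which some edge-ordered graphs of maximum degree $\Delta$ have superlinear Ramsey numbers?
\end{question}

\end{document}
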